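\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\Leb{\mathcal{L}}
\def\ekin{E_{\rm kin}}
\def\epot{E_{\rm pot}}
\def\dv{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\prf{\noindent{\em Proof:\ }}
\def\prfe{\hspace*{\fill}$\Box$\par\smallskip}

\begin{document}

\title{Flat solutions in stellar dynamics---global flow and conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat Vlasov-Poisson system describes a galaxy whose stars move in a
plane and attract each other according to Newton's law. Its force field is
no more regular than the spatial density, so the theory of renormalized
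solutions does not apply. We prove that nevertheless every bounded weak
solution with finite mass and kinetic energy is transported by a measure
preserving flow, conserves the energy and all Casimir functionals, and
propagates all velocity moments. Such solutions exist globally in time,
without restrictions on size or symmetry, and they agree with the classical
solution as long as the latter exists. This establishes the hypothesis on the
initial value problem under which Rein derived the stability of flat steady
states.
\end{abstract}

\section{Introduction}

A standard model for a very thin disk galaxy, cf.\ \cite{BT}, is the flat
Vlasov-Poisson system
\begin{gather}
\partial_t f+v\cdot\nabla_x f+F\cdot\nabla_v f=0,\quad
t\in\R,\ x,v\in\R^2, \label{vlasov}\\
F=-\nabla_xU,\quad U(t,x)=-\int\frac{\rho(t,y)}{|x-y|}\,dy,\quad
\rho(t,x)=\int f(t,x,v)\,dv. \label{field}
\end{gather}
The unknown $f\geq0$ is the phase space density of the stars. They are
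confined to a plane, but interact through the potential of three dimensional
space. A smooth solution is constant along the volume preserving flow of
\begin{equation}\label{char}
\dot X=V,\quad \dot V=F(t,X),
\end{equation}
and it conserves the energy
\[
\ekin(f)+\epot(f)=\frac12\iint|v|^2f\,dv\,dx+\frac12\int U\rho\,dx
\]
as well as every Casimir functional $\C(f)=\iint Q(f)\,dv\,dx$.

The stability theory of the system rests on these conservation laws. Rein
\cite{R} obtained steady states by minimizing $\D=\C+\ekin+\epot$. He derived
their stability under the hypothesis that nearby data launch global solutions
which conserve $\D$, and he left this hypothesis as an open problem. Dietz
\cite{D} then constructed local classical solutions and global weak ones. The
former are not known to be global, and the latter were not known to conserve
$\D$. Accordingly, the stability theorem of Fi\v{r}t and Rein \cite{FR} is
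stated for classical solutions on their interval of existence.

The difficulty is visible in the formula
\begin{equation}\label{riesz}
\hat F(t,\xi)=2\pi i\,\frac{\xi}{|\xi|}\,\hat\rho(t,\xi).
\end{equation}
For the usual Vlasov-Poisson system the force has one derivative more than
$\rho$, which is what the theory of DiPerna and Lions \cite{DL2} needs to
produce a flow. Here no derivative is gained. The energy only places $F$ in
$L^2$, and the classical averaging lemma \cite{DL1} offers a quarter of a
derivative. Conceivably, such a field could mix the stars down to arbitrarily
small scales in finite time, so that the Casimir functionals change.

We prove that this does not happen. \emph{Every bounded weak solution of finite
mass and kinetic energy is transported by a measure preserving flow of
(\ref{char}), conserves the energy and all Casimir functionals, and propagates
all velocity moments} (Theorem~\ref{main}). Such solutions exist globally for
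all data in this class, and they continue the classical ones
(Theorem~\ref{exist}). The stability results thereby become unconditional
(Theorem~\ref{stab}). We do not prove that weak solutions are unique in general,
and we do not address persistence of smoothness or perturbations which leave
the plane.

The proof combines two estimates, each of which feeds the other. If
neighboring stars move almost freely \emph{relative to each other}, then
velocity averages gain half a derivative, as they do for free transport. If
velocity averages gain half a derivative, then by duality there is cancellation
in the integral of the force along a typical orbit, and the relative deflection
of neighboring stars is small. The second estimate bounds the deflection during
a time $\tau$ by a multiple of $\tau^{3/2}$, while the first one tolerates any
power larger than $1$, so the argument closes. We measure the field by
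\[
\sigma_k(F)=\sum_{j\geq0}2^{\min(j,k)/2}\|P_jF\|_{L^2_{t,x}},
\]
where $P_j$ localizes to spatial frequencies of size $2^j$. We do not reach
$F\in L^2_tH^{1/2}_x$. But we show that a self-consistent field locally obeys
$\sigma_k=O(k^{5/4})$, and that $\sigma_k=o(k^{3/2})$ suffices to keep almost
all orbits from branching.

The paper is organized as follows. In Section~2 we represent a weak solution by
a measure on orbits, estimate the mass of the fast orbits, and deduce
conservation of energy. Section~3 contains the two estimates just described,
for slow orbits in a given field. In Section~4 they are applied to the
self-consistent field. The flow and the global solutions are constructed in
Section~5, and the last section concerns stability.

We end with some references to related work. For the regular three dimensional
system global classical solutions are due to \cite{P,LP}, and the Lagrangian
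structure of weak solutions is studied in \cite{ACF}. Local well-posedness for
Riesz interactions is treated in \cite{CJe}. Forces of bounded variation are
covered by \cite{B}. Champagnat and Jabin \cite{CJ} constructed the flow of
(\ref{char}) for time independent $F\in H^{3/4}\cap L^\infty$, and they showed
that their quantitative estimates fail below half a derivative. The idea of
integrating the oscillations of the force along orbits is theirs, and the
derivation of uniqueness from logarithmic separation estimates goes back to
\cite{CD}. The half derivative for free transport was found in \cite{GLPS}.
Criteria for the conservation of Casimir functionals which assume fractional
regularity of $f$ itself are given in \cite{BBN} for the Vlasov-Maxwell system.
In Section~2 we follow Wang \cite{W}, who applied Serre's compensated
integrability \cite{S} to the kinetic mass-momentum tensor to prove conservation
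of energy and propagation of moments for the regular system.

\section{Preliminaries; fast orbits and the energy}

A \emph{weak solution} on an interval $I\ni0$ is a bounded function $f\geq0$ on
$I\times\R^4$ such that $t\mapsto f(t)\in L^\infty$ is weak-$*$ continuous,
$\iint(1+|v|^2)f(t)\,dv\,dx$ is locally bounded on $I$, and
$\partial_tf+\dv_x(vf)+\dv_v(Ff)=0$ in the sense of distributions, with $F$
given by (\ref{riesz}). For $0\leq g\leq1$ comparison with the indicator
function of a disc gives
\begin{equation}\label{bath}
\Bigl(\int g\,dv\Bigr)^{1+n/2}\leq C_n\int|v|^ng\,dv,\quad n>0.
\end{equation}
By (\ref{riesz}), $\|F(t)\|_q\leq C_q\|\rho(t)\|_q$ for $1<q<\infty$. Hence
$\rho(t)$ and $F(t)$ are locally bounded in $L^2$, the function $(|v|+|F|)f$ is
integrable over compact time intervals, and the mass is constant. The system is
invariant under
\[
f\mapsto\mu f(\lambda t,\mu x,\mu v/\lambda),\quad\lambda\neq0,\ \mu>0,
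\]
so it suffices to study solutions on $[0,1]$ with $f\leq1$.

For functions of $(t,x)$ we write $\|\cdot\|_q$ for the norm of
$L^q([0,1]\times\R^2)$ and $\|\cdot\|_J$ for that of $L^2(J\times\R^2)$. The
letter $R$ ranges over $1,2,4,\ldots$, and $\tau,T$ range over
$1,1/2,1/4,\ldots$. The partition of $[0,1]$ into intervals of length $\tau$ is
denoted by $\J_\tau$, and its elements are called dyadic.

Let $F\in L^2([0,1]\times\R^2)$ be a Borel vector field. An \emph{orbit} is an
absolutely continuous solution $Z=(X,V)$ of (\ref{char}). An \emph{ensemble} for
$F$ is a finite Borel measure $\eta$ on $C([0,1];\R^4)$, concentrated on orbits,
whose image under $Z\mapsto Z(t)$ has a density $f_\eta(t)\leq1$ for every $t$.
We put $\rho_\eta=\int f_\eta\,dv$. Restrictions and convex combinations of
ensembles are ensembles.

We use the superposition principle \cite[Theorem 3.4]{AC} in the following
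form. If $0\leq g\leq1$ is a weak-$*$ continuous solution of the linear equation
(\ref{vlasov}) and $(1+|v|+|F|)g\in L^1([0,1]\times\R^4)$, then $g=f_\eta$ for
some ensemble $\eta$. Note that many orbits of $\eta$ may start at the same
point.

For the rest of this section $f=f_\eta\leq1$ is a weak solution on $[0,1]$, and
constants may depend on $f$.

\begin{lemma}\label{serre}
For every ensemble $\eta'\leq\eta$ and every $R$,
\[
\|\rho_{\eta'}\|_{5/2}^{5/2}\leq CR^{-1/2}
\Bigl(\iint(R+|v|)\bigl(f_{\eta'}(0)+f_{\eta'}(1)\bigr)\,dv\,dx
+\|F\rho_{\eta'}\|_1\Bigr)^{3/2}.
\]
\end{lemma}

\prf
Serre's inequality \cite{S} states that
$\int_{\R^3}(\det A)^{1/2}\leq C\|\operatorname{Div}A\|_{\mathcal M}^{3/2}$ for
every integrable field $A$ of symmetric, positive semidefinite $3\times3$
matrices whose row-wise divergence is a finite measure. With $g=f_{\eta'}$ we
take
\[
A(t',x)=1_{[0,R]}(t')\int(R,v)\otimes(R,v)\,g(t'/R,x,v)\,dv.
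\]
By (\ref{char}) its divergence consists of $(0,F\rho_{\eta'})$ and of boundary
terms at $t'=0$ and $t'=R$. The total variation is at most $R$ times the bracket
in the assertion. Moreover, $\det A=R^2\rho_{\eta'}\det\Pi$, where
$\Pi=\int(v-u)\otimes(v-u)\,g\,dv$ and $u$ is the mean velocity. An area
preserving affine change of $v$ makes $u=0$ and $\Pi$ a multiple of the
identity, so $\det\Pi\geq c\rho_{\eta'}^4$ by (\ref{bath}). Hence
$\int(\det A)^{1/2}\geq cR^2\|\rho_{\eta'}\|_{5/2}^{5/2}$.
\prfe

We sort the orbits by their maximal speed. Let $\Gamma_1$ consist of those with
$\max|V|\leq1$, and for $R\geq2$ let $\Gamma_R$ consist of those with
$R/2<\max|V|\leq R$. Let $m_R$ and $\rho_R$ be the mass and the spatial density
of $\eta|_{\Gamma_R}$, and let $a_R:=R^{-1}\|F\rho_R\|_1$. By Chebyshev's
inequality,
\begin{equation}\label{cheb}
\eta\Bigl\{Z\in\Gamma_R\;\Big|\;\int_0^1|F(t,X(t))|\,dt>R/4\Bigr\}\leq4a_R.
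\end{equation}

\begin{lemma}\label{fast}
We have $\rho,F\in L^{5/2}\cap L^3([0,1]\times\R^2)$ and
\[
m_R\leq CR^{-2},\quad\|\rho_R\|_{5/3}\leq CR^{-6/5},\quad a_R\leq CR^{-11/5}.
\]
If $n\geq2$ and $\iint|v|^nf(0)\,dv\,dx<\infty$, then
$\int\max|V|^n\,d\eta<\infty$.
\end{lemma}

\prf
Lemma~\ref{serre} with $\eta'=\eta$ and $R=1$ shows that $\rho,F\in L^{5/2}$.
With $u_R:=m_R+a_R$ it also gives
\begin{equation}\label{52}
\|\rho_R\|_{5/2}^{5/2}\leq CRu_R^{3/2}.
\end{equation}
Suppose that $F\in L^q$ for some $q\geq5/2$, and let $\vartheta=2/(3q)$.
Interpolation between $L^1$ and $L^{5/2}$ and H\"older's inequality yield
\begin{equation}\label{interp}
\|\rho_R\|_{q'}\leq CR^{\vartheta}u_R^{1-\vartheta},\quad
a_R\leq CR^{\vartheta-1}u_R^{1-\vartheta}.
\end{equation}
Let $m_1^0=m_1$, and for $R\geq2$ let $m_R^0$ be the mass of the orbits in
$\Gamma_R$ with $|V(0)|>R/4$. Then $\sum_RR^nm_R^0<\infty$, where $n=2$ is always
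admissible. By (\ref{cheb}), $u_R\leq m_R^0+5a_R$, so (\ref{interp}) and Young's
inequality imply
\begin{equation}\label{ur}
u_R\leq2m_R^0+CR^{1-3q/2}.
\end{equation}
For $q=5/2$ we obtain $u_R\leq CR^{-2}$, and the three estimates follow from
(\ref{interp}) with $\vartheta=4/15$.

Now assume that $u_R\leq CR^{-\nu}$ for some $\nu\in[2,n]$. Since
$\rho_R\leq\pi R^2$, (\ref{52}) gives
$\|\rho_R\|_q^q\leq CR^{2q-4-3\nu/2}$ for $q\geq5/2$. The exponent is negative
for $q=3$ and for $q=2(\nu+2)/3$, so $\rho,F\in L^q$ for these values. With the
second one, (\ref{ur}) becomes $u_R\leq2m_R^0+CR^{-\nu-1}$. Thus $\nu$ can be
replaced by $\min(n,\nu+1)$. After finitely many steps $\nu=n$, and then the
last inequality shows that $\sum_RR^nm_R<\infty$.
\prfe

\begin{lemma}\label{energy}
The energy $\ekin(f(t))+\epot(f(t))$ is constant.
\end{lemma}

\prf
By Lemma~\ref{fast}, $\int|v|f\,dv\leq\sum_RR\rho_R\in L^{5/3}$ and
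$F\in L^{5/2}$. We may therefore integrate the identity
$\frac{d}{dt}\frac12|V|^2=V\cdot F$ with respect to $\eta$. With
$\mathbf j=\int vf\,dv$ we get
\[
\ekin(f(t))-\ekin(f(0))=\int_0^t\!\!\int F\cdot\mathbf j\,dx\,ds.
\]
Let a superscript $\epsilon$ denote mollification in $x$. The form $\epot$ is
continuous on $L^{4/3}(\R^2)$ by the Hardy-Littlewood-Sobolev inequality, and
$\partial_t\rho^\epsilon=-\dv\mathbf j^\epsilon$ is bounded in that space. Hence
\[
\epot(\rho^\epsilon(t))-\epot(\rho^\epsilon(0))
=-\int_0^t\!\!\int F^\epsilon\cdot\mathbf j^\epsilon\,dx\,ds.
\]
We let $\epsilon\to0$ and add the two identities.
\prfe

\section{Averaging and deflection}

In this section $F\in L^2([0,1]\times\R^2)$ is any field, and $\eta$ is an
ensemble for $F$ of mass $m>0$ which is \emph{slow}, meaning that $|V|\leq1$ on
almost all orbits. All constants are absolute. We extend $F$ by zero and the
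orbits by free motion to all $t\in\R$. For a real Borel function $h$ of the
orbit with $|h|\leq1$ let $f^h(t)$ be the density of the image of $h\eta$ under
$Z\mapsto Z(t)$, and let $\rho^h=\int f^hdv$. Then
\begin{equation}\label{triv}
|f^h|\leq f_\eta\leq1,\quad\|f^h(t)\|_2^2\leq m,\quad\|\rho^h(t)\|_2^2\leq\pi m.
\end{equation}

We fix a smooth, radial, nonnegative partition of unity
$1=\sum_{k\geq0}\varphi_k(\xi)$. Here $\varphi_0$ is supported in
$\{|\xi|\leq2\}$, and $\varphi_k=\varphi(2^{-k}\cdot)$ for $k\geq1$ with
$\varphi$ supported in $\{1/2\leq|\xi|\leq2\}$. Let $P_k=\varphi_k(-i\nabla_x)$,
and for $u=u(t,x)$ put
\[
\sigma_k(u):=\sum_{j\geq0}2^{\min(j,k)/2}\|P_ju\|_2.
\]
Clearly,
\begin{equation}\label{slowvar}
\sigma_j(u)\leq\max(1,2^{(j-k)/2})\,\sigma_k(u).
\end{equation}

Given $k$, $t\in\R$, $\tau$, and two orbits $Z,Z'$, we define for $|s|\leq\tau$
\begin{gather*}
y(s):=X'(t+s)-X(t+s),\qquad\delta:=2^{-k}+|y(0)|+\tau|\dot y(0)|,\\
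e(s):=|y(s)-y(0)-s\dot y(0)|+\tau|\dot y(s)-\dot y(0)|.
\end{gather*}
Thus $e$ measures how far the relative motion is from being free. A measurable
function $D=D(t,\tau,s,Z)\geq0$ is called a \emph{deflection bound of level $k$}
if for all $Z,Z'$ outside an $\eta$-null set and all $t,\tau,s$,
\begin{equation}\label{defl}
\min(1,e(s)/\delta)\leq D(t,\tau,s,Z)+D(t,\tau,s,Z').
\end{equation}
We write $\bar D(t,\tau):=\tau^{-1}\int_{-\tau}^\tau\int D\,d\eta\,ds$ and
$J^\tau:=J+[-\tau,\tau]$. The field enters the following averaging lemma only
through $D$.

\begin{lemma}\label{aver}
Let $D$ be a deflection bound of level $k$. For every $h$, every interval
$J\subset[0,1]$, and every $T$,
\[
2^k\|P_k\rho^h\|_J^2\leq C\int_{J^T}\Bigl(\frac1T\|P_kf^h(t)\|_2^2
+\sum_{\tau<T}\frac1\tau\bar D(t,\tau)\Bigr)dt.
\]
\end{lemma}

\prf
For $k=0$ this follows from the Cauchy-Schwarz inequality in $v$, so let
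$k\geq1$. Let $\psi$ be the probability density of $\sum_{n\geq1}2^{-n}Y_n$,
where the $Y_n$ are independent and uniformly distributed on $[-1,1]$; this
function goes back to \cite{JW}. It is supported in $[-1,1]$, and splitting off
$Y_1$ shows that
\begin{equation}\label{refine}
\psi(u/2)=\int_{-1}^1\psi(u-s)\,ds.
\end{equation}
Hence $\psi$ is smooth, and $0\leq\psi\leq1=\psi(0)$. Let $(\xi,\zeta)$ be dual
to $(x,v)$. For $g=g(x,v)$ and any power $\tau$ of $2$ we define
\begin{gather*}
p(\xi,\zeta):=\varphi(\xi)^2\,\psi\bigl(\xi\cdot\zeta/|\xi|^2\bigr)\,
e^{-(\xi_1\zeta_2-\xi_2\zeta_1)^2},\\
\A_\tau[g]:=\iint p(2^{-k}\xi,2^{-k}\zeta/\tau)\,|\hat g(\xi,\zeta)|^2d\zeta\,d\xi,
\end{gather*}
so that $0\leq\A_\tau[g]\leq C\|P_kg\|_2^2$. Free transport
$S_sg(x,v):=g(x-sv,v)$ replaces $\hat g(\xi,\zeta)$ by $\hat g(\xi,\zeta+s\xi)$.
The Gaussian factor in $\A_\tau$ is invariant under this shift and increases with
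$\tau$. Thus (\ref{refine}) implies
\begin{equation}\label{twoscale}
\frac1\tau\int_{-\tau}^\tau\A_\tau[S_sg]\,ds\leq\A_{2\tau}[g].
\end{equation}
It is essential that no constant is lost here.

\smallskip\noindent{\em Comparison with free transport:}
We claim that for $|s|\leq\tau\leq1$,
\begin{equation}\label{compare}
\bigl|\A_\tau[f^h(t+s)]-\A_\tau[S_sf^h(t)]\bigr|\leq C\int D(t,\tau,s,Z)\,d\eta(Z).
\end{equation}
The difference on the left equals
\[
2^{4k}\tau^2\iint\bigl(\hat p(a)-\hat p(a_0)\bigr)h(Z)h(Z')\,d\eta(Z)\,d\eta(Z'),
\]
where $a=2^k(y(s),\tau\dot y(s))$ and $a_0=2^k(y(0)+s\dot y(0),\tau\dot y(0))$.
Since $\hat p$ is a Schwartz function, we have with $\omega(a)=(1+|a|)^{-5}$
\[
|\hat p(a)-\hat p(a_0)|\leq C\min\Bigl(1,\frac{|a-a_0|}{1+|a_0|}\Bigr)
\bigl(\omega(a)+\omega(a_0)\bigr).
\]
Now $|a-a_0|\leq2^ke(s)$ and $2^k\delta\leq1+3|a_0|$, so the minimum is
controlled by (\ref{defl}). Since $f_\eta(t+s)\leq1$ and $S_sf_\eta(t)\leq1$, the
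integral of $2^{4k}\tau^2(\omega(a)+\omega(a_0))$ with respect to either one of
the two orbits is at most $2\int_{\R^4}\omega$. This proves (\ref{compare}).

\smallskip\noindent{\em Iteration:}
Let $\alpha_\tau:=\tau^{-1}\int_{J^\tau}\A_\tau[f^h(t)]\,dt$. For $|s|\leq\tau$
we have $J^\tau\subset J^{2\tau}+s$. Hence by (\ref{twoscale}) and
(\ref{compare}),
\[
\alpha_\tau\leq\frac1{2\tau^2}\int_{J^{2\tau}}\int_{-\tau}^\tau
\A_\tau[f^h(t+s)]\,ds\,dt
\leq\alpha_{2\tau}+\frac C\tau\int_{J^{2\tau}}\bar D(t,\tau)\,dt.
\]
Let $B$ denote the integral in the assertion. Since $\alpha_T\leq CB$, we obtain
\begin{equation}\label{alltau}
\int_J\A_\tau[f^h(t)]\,dt\leq C\tau B
\end{equation}
for $\tau\leq T$. For $\tau>T$ the same estimate follows directly from
$\A_\tau[g]\leq C\|P_kg\|_2^2$.

\smallskip\noindent{\em Return to $\rho^h$:}
The function $g=f^h(t)$ is unchanged when multiplied by a cut-off function of $v$
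which equals $1$ on the unit disc. By Plancherel's theorem and the
Cauchy-Schwarz inequality,
\[
|\hat g(\xi,0)|^2\leq C\int(1+|\zeta|)^{-2}|\hat g(\xi,\zeta)|^2d\zeta.
\]
For some $c>0$ we have $p(\xi,\zeta)\geq c\,\varphi(\xi)^2$ whenever
$|\zeta|\leq c$. It follows that
\[
\|P_k\rho^h(t)\|_2^2\leq C\sum_{n\geq0}4^{-n}\A_{2^{n-k}}[f^h(t)].
\]
We integrate over $J$ and use (\ref{alltau}).
\prfe

An obvious deflection bound is
$D=2^{k+1}\tau\int_{t-\tau}^{t+\tau}|F(r,X(r))|\,dr$, for which
$\int\bar D\,dt\leq C2^k\tau^2\|F\rho_\eta\|_1$. With $h=1$ and $T$ comparable to
$2^{-k/2}$ we recover the classical quarter of a derivative:
\begin{equation}\label{quarter}
\|P_k\rho_\eta\|_2^2\leq C2^{-k/2}\bigl(m+\|F\rho_\eta\|_1\bigr).
\end{equation}
A much better deflection bound can be expressed by the velocity averages
themselves. Let
\[
b_j(J):=\sum_{|i-j|\leq1}\ \sup_{|h|\leq1}\|P_i\rho^h\|_J,\qquad
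J_{t,\tau}:=[t-\tau,t+\tau]\cap[0,1].
\]

\begin{lemma}\label{pair}
Let $\sigma_0(F)<\infty$. For every $k$ there is a deflection bound $D_k$ of level
$k$ such that for $|s|\leq\tau$,
\[
\int D_k(t,\tau,s,Z)\,d\eta\leq
C\tau\sum_{j\geq0}2^{\min(j,k)}\|P_jF\|_{J_{t,\tau}}\,b_j(J_{t,\tau}).
\]
\end{lemma}

\prf
Write $F_j=P_jF$ and $|G|_*^2=\tau^{-1}\int_{-\tau}^\tau|G(s)|^2ds$. For an orbit
$Z$ and multi-indices $\alpha$ we define
\begin{gather*}
I_{j,\alpha}(s):=2^{-j|\alpha|}\int_t^{t+s}\partial_x^\alpha F_j(r,X(r))\,dr,
\qquad N_j:=\sum_\alpha\frac{1+|\alpha|}{\alpha!}|I_{j,\alpha}|,\\
G:=\tau\sum_j2^{\min(j,k)}N_j,\qquad D_k(t,\tau,s,Z):=10\bigl(G(s)+|G|_*\bigr).
\end{gather*}

\noindent{\em Proof of (\ref{defl}):}
Since $\sum_j\|F_j\|_2<\infty$ and $\rho_\eta\in L^2$, the series
$\sum_jF_j(r,X(r))$ converges to $F(r,X(r))$ in $L^1(dr)$ for almost every orbit.
Take two such orbits, mark the quantities belonging to $Z'$ by a prime, and let
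$H=G+G'$. We may assume that $|H|_*\leq1/8$, since otherwise (\ref{defl}) is
trivial. We consider $s\geq0$, the other case being symmetric. Put
\[
w(s):=\frac\tau\delta|\dot y(s)-\dot y(0)|,\qquad
W(s)^2:=\frac1\tau\int_0^sw^2dr.
\]
As long as $W(s)\leq1$ we have $|y|\leq2\delta$ and
$\tau|\dot y|\leq\delta(1+w)$ on $[0,s]$. For such $s$ we estimate the terms of
\[
\dot y(s)-\dot y(0)=\sum_j\Delta_j,\qquad
\Delta_j:=\int_t^{t+s}\bigl(F_j(r,X'(r))-F_j(r,X(r))\bigr)dr.
\]
If $2^{j+1}\delta>1$, then, since also $2^k\delta\geq1$,
\[
|\Delta_j|\leq N_j(s)+N_j'(s)\leq2^{\min(j,k)+1}\delta\,\bigl(N_j(s)+N_j'(s)\bigr).
\]
If $2^{j+1}\delta\leq1$, then $j<k$, and we expand the entire function
$F_j(r,\cdot)$ in its Taylor series about $X(r)$. Termwise integration is
justified by Bernstein's inequality
$\|\partial^\alpha F_j(r)\|_\infty\leq C2^j2^{(j+1)|\alpha|}\|F(r)\|_2$. After
an integration by parts,
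\[
\Delta_j=\sum_{|\alpha|\geq1}\frac{2^{j|\alpha|}}{\alpha!}
\Bigl(I_{j,\alpha}(s)\,y(s)^\alpha
-\int_0^sI_{j,\alpha}\,\frac{d}{dr}y^\alpha\,dr\Bigr).
\]
Here $2^{j|\alpha|}|y^\alpha|\leq2^{j+1}\delta$ and
$2^{j|\alpha|}|\frac d{dr}y^\alpha|\leq2^{j+1}\delta\,|\alpha|(1+w)/\tau$, so that
\[
|\Delta_j|\leq2^{j+1}\delta\Bigl(N_j(s)+\frac1\tau\int_0^sN_j\,(1+w)\,dr\Bigr).
\]
Summing over $j$ we find that as long as $W(s)\leq1$,
\[
w(s)\leq2H(s)+\frac2\tau\int_0^sH\,(1+w)\,dr\leq2H(s)+4|H|_*,
\]
and hence $W(s)\leq6|H|_*\leq3/4$. Since $W$ is continuous, these estimates hold
on all of $[0,\tau]$. Therefore
$e(s)/\delta\leq W(s)+w(s)\leq2H(s)+10|H|_*$, which implies (\ref{defl}).

\smallskip\noindent{\em Proof of the integral estimate:}
Let $J=J_{t,\tau}$, and let $\phi\in L^2(J\times\R^2)$ be real valued with spatial
Fourier transform supported in $\supp\varphi_j$. Put
$L\phi(Z)=\int_J\phi(r,X(r))\,dr$. The choice $h=\operatorname{sign}L\phi$ gives
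\begin{equation}\label{dual}
\int|L\phi|\,d\eta=\int_J\int\phi\,\rho^h\,dx\,dr\leq b_j(J)\|\phi\|_J.
\end{equation}
We apply this to sums $\sum_n\pm\phi_n$ and average over the signs. By
Khintchine's inequality,
\[
\int\Bigl(\sum_n|L\phi_n|^2\Bigr)^{1/2}d\eta
\leq Cb_j(J)\Bigl(\sum_n\|\phi_n\|_J^2\Bigr)^{1/2}.
\]
For a family $(\phi_s)_{|s|\leq\tau}$ an expansion in an orthonormal basis with
respect to $s$ turns this into
\begin{equation}\label{dual2}
\int|s\mapsto L\phi_s|_*\,d\eta\leq Cb_j(J)\sup_s\|\phi_s\|_J.
\end{equation}
Each component of $I_{j,\alpha}(s)$ has the form $L\phi_s$ with
$\|\phi_s\|_J\leq2^{|\alpha|}\|F_j\|_J$. Since
$\sum_\alpha(1+|\alpha|)2^{|\alpha|}/\alpha!<\infty$, the assertion follows from
(\ref{dual}) and (\ref{dual2}).
\prfe

We now insert the last two lemmata into each other. Let
\[
\Lambda_k:=1+\bigl(\sigma_k(F)^2/m\bigr)^{1/3}.
\]

\begin{lemma}\label{close}
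Let $\sigma_0(F)<\infty$. For $\tau\leq1/\Lambda_k$, $|s|\leq\tau$, and
$t_*\in\R$,
\begin{align*}
\sum_{t\in t_*+\tau\Z}\int D_k(t,\tau,s,Z)\,d\eta&\leq C\sigma_k(F)\sqrt{m\tau},\\
\int_\R\bar D_k(t,\tau)\,dt&\leq C\sigma_k(F)\sqrt m\,\tau^{3/2}.
\end{align*}
\end{lemma}

\prf
For $\epsilon>0$ let $\Lambda_k^\epsilon=\Lambda_k+\epsilon2^k$. By
(\ref{slowvar}), $\Lambda_j^\epsilon\leq\max(1,2^{j-k})\Lambda_k^\epsilon$. Let
$K$ be the smallest constant such that for all $k$ and $\tau$,
\begin{equation}\label{Kdef}
\sum_{J\in\J_\tau}\sup_{|h|\leq1}2^k\|P_k\rho^h\|_J^2
\leq Km\bigl(\tau^{-1}+\Lambda_k^\epsilon\bigr).
\end{equation}
By (\ref{triv}), $K\leq\pi/\epsilon<\infty$. Let $\tau\leq2/\Lambda_k^\epsilon$.
Each $J_{t,\tau}$ is covered by three intervals of $\J_\tau$, and thus
\[
\sum_{t\in t_*+\tau\Z}b_j(J_{t,\tau})^2
\leq C2^{-j}Km\bigl(\tau^{-1}+\Lambda_j^\epsilon\bigr)
\leq C2^{-\min(j,k)}Km/\tau.
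\]
Lemma~\ref{pair} and the Cauchy-Schwarz inequality in $t$ give
\begin{equation}\label{withK}
\sum_{t\in t_*+\tau\Z}\int D_k\,d\eta\leq C\sigma_k(F)\sqrt{Km\tau},\qquad
\int\bar D_k\,dt\leq C\sigma_k(F)\sqrt{Km}\,\tau^{3/2},
\end{equation}
where the second estimate follows from the first by integration over $s$ and
over $t_*\in[0,\tau]$.

Now let $k$ and $\tau$ be arbitrary, and choose the largest
$T\leq\min(\tau,1/\Lambda_k^\epsilon)$. The intervals $J^T$, $J\in\J_\tau$, lie in
$[-1,2]$ and have bounded overlap. By Lemma~\ref{aver}, (\ref{triv}), and
(\ref{withK}) the left hand side of (\ref{Kdef}) is at most
\[
C\Bigl(\frac mT+\sigma_k(F)\sqrt{KmT}\Bigr)
\leq C\bigl(1+\sqrt K\bigr)\,m\bigl(\tau^{-1}+\Lambda_k^\epsilon\bigr),
\]
since $\sigma_k(F)\leq\sqrt m\,(\Lambda_k^\epsilon)^{3/2}$. Hence
$K\leq C(1+\sqrt K)$, so $K$ is bounded by an absolute constant. For
$\epsilon=2^{-k}$ we have $1/\Lambda_k\leq2/\Lambda_k^\epsilon$, and (\ref{withK})
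is the assertion.
\prfe

This has one consequence for the density and one for the orbits.

\begin{lemma}\label{half}
Let $\sigma_0(F)<\infty$. There are numbers $\theta_k>0$ with
$\sum_k\theta_k\leq1$ such that
\[
2^k\|P_k\rho_\eta\|_2^2\leq
C\bigl(m\theta_k+m^{2/3}\theta_k^{1/3}\sigma_k(F)^{2/3}\bigr),\quad k\geq0.
\]
\end{lemma}

\prf
Let $\theta_k=2^{-k-2}+(6m)^{-1}\int_{-1}^2\|P_kf_\eta(t)\|_2^2\,dt$. By
(\ref{triv}) the sum of these numbers is at most $1$. For $T\leq1/\Lambda_k$
Lemmata~\ref{aver} and \ref{close} bound the left hand side by
$C(m\theta_k/T+\sigma_k(F)\sqrt{mT})$. We choose the largest $T$ with
$1/T\geq1+(\sigma_k(F)^2/(m\theta_k^2))^{1/3}$, which is admissible since
$\theta_k\leq1$.
\prfe

\begin{lemma}\label{branch}
Let $\sigma_k(F)=o(k^{3/2})$ as $k\to\infty$. Then outside an $\eta$-null set any
two orbits which agree at $t=0$ agree on $[0,1]$.
\end{lemma}

\prf
Call a dyadic interval $[t,t+\tau]$ bad for $Z$ at level $k$ if
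$D_k(t,\tau,\tau,Z)>1/4$, and let $n_k(Z)$ be the number of such intervals. There
are at most $2\Lambda_k$ dyadic intervals longer than $1/\Lambda_k$. By
Lemma~\ref{close},
\[
\int n_k\,d\eta\leq2m\Lambda_k+C\sum_{\tau\leq1/\Lambda_k}\sigma_k(F)\sqrt{m\tau}
\leq Cm\Lambda_k=o(k).
\]
Hence along a subsequence $n_k(Z)/k\to0$ for almost every $Z$. Fix two such
orbits outside the null sets in (\ref{defl}), and fix a large $k$ in the
subsequence. For a dyadic interval $J=[t,t+\tau]$ let $n(J)$ be the number of its
dyadic subintervals, $J$ included, which are bad for $Z$ or $Z'$. Put
\[
\delta_\tau(r)=2^{-k}+|X'(r)-X(r)|+\tau|V'(r)-V(r)|.
\]
We show by induction on $n(J)$ that
\begin{equation}\label{growth}
\delta_\tau(t+\tau)\leq3\cdot6^{n(J)}\delta_\tau(t).
\end{equation}
If $J$ is bad for neither orbit, then $e(\tau)\leq\delta_\tau(t)/2$ by
(\ref{defl}), so $\delta_\tau(t+\tau)\leq3\delta_\tau(t)$. Otherwise
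$n(J)=1+n(J_1)+n(J_2)$, where $J_1,J_2$ are the halves of $J$, and
\[
\delta_\tau(t+\tau)\leq2\delta_{\tau/2}(t+\tau)
\leq18\cdot6^{n(J_1)+n(J_2)}\delta_{\tau/2}(t)\leq3\cdot6^{n(J)}\delta_\tau(t).
\]
If $Z(t)=Z'(t)$, the right hand side of (\ref{growth}) is at most
$3\cdot6^{n_k(Z)+n_k(Z')}2^{-k}$, which tends to $0$ along the subsequence. Thus
equality of the two orbits propagates across every dyadic interval, and the
assertion follows by continuity.
\prfe

\section{Regularity of the field}

We return to a weak solution $f=f_\eta\leq1$ on $[0,1]$ and show that its field
locally satisfies the assumption of Lemma~\ref{branch}. The summability of the
numbers $\theta_k$ is decisive here. With $\theta_k\leq1$ alone the argument
would give the exponent $3/2$, which just fails.

\begin{lemma}\label{self}
For every $\phi\in C_c^\infty(\R^2)$ there is a constant $C$ such that
\[
\sigma_k(\phi\rho)+\sigma_k(\phi F)\leq C(1+k)^{5/4},\quad k\geq0.
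\]
\end{lemma}

\prf
Let $B_r(c)$ denote the closed disc of radius $r$ about $c$. Fix a smooth
function $0\leq\chi\leq1$ which equals $1$ on $B_1(0)$ and vanishes outside
$B_2(0)$. Put $\chi_c=\chi(\cdot-c)$ and
\[
\Sigma_k:=\sup_{c\in\R^2}\sigma_k(\chi_c\rho)\in[0,\infty].
\]
No constant below depends on $c$, $k$, or $R$.

\smallskip\noindent{\em Localization:}
Multiplication by $\phi$ is bounded on $H^1$ and on $H^{-1}$. Hence
$\|P_i(\phi P_ju)\|_2\leq C_\phi2^{-|i-j|}\|P_ju\|_2$, and so
$\sigma_k(\phi u)\leq C_\phi\sigma_k(u)$. We claim that
\begin{equation}\label{local}
\sigma_k(\phi\rho)+\sigma_k(\phi F)\leq C_\phi(1+\Sigma_k),
\end{equation}
with a constant which is unchanged when $\phi$ is translated. For the first term
we write $\phi$ as a finite sum of functions $\phi_l\chi_{c_l}$ with
$\phi_l\in C_c^\infty$. For the second one we split
$\rho=\tilde\phi\rho+(1-\tilde\phi)\rho$, where $\tilde\phi\in C_c^\infty$ equals
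$1$ within distance $1$ of $\supp\phi$. By (\ref{riesz}) the first part
contributes at most $C_\phi\sigma_k(\tilde\phi\rho)$. The field of the second
part and its gradient are bounded on $\supp\phi$ in terms of the mass, and
$\sigma_k(u)\leq C\|u\|_{L^2_tH^1_x}$. This proves (\ref{local}), and it remains
to estimate $\Sigma_k$.

\smallskip\noindent{\em Splitting:}
Fix $c$. For $J\in\J_{1/R}$ let $\eta_{R,J}$ be the restriction of $\eta$ to those
orbits in $\Gamma_R$ for which $X$ visits $B_2(c)$ during $J$. Let $m_{R,J}$ and
$\rho_{R,J}$ be its mass and spatial density; pieces of mass zero are omitted.
Then
\begin{equation}\label{split}
\chi_c\rho=\chi_c\sum_R\tilde\rho_R,\qquad
\tilde\rho_R:=\sum_{J\in\J_{1/R}}1_J\,\rho_{R,J}.
\end{equation}
Consider an orbit in $\Gamma_R$, $R\geq2$, with $\int_0^1|F(t,X)|\,dt\leq R/4$. Its
velocity in some fixed direction is at least $R/4$ throughout $[0,1]$. So all its
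visits to $B_2(c)$ lie in a time interval of length $16/R$, and it is counted for
at most $18$ intervals $J$. Any other orbit is counted at most $R$ times. By
(\ref{cheb}) and Lemma~\ref{fast},
\begin{equation}\label{mu}
\mu_R:=\sum_JRm_{R,J}\leq18Rm_R+4R^2a_R\leq CR^{-1/5}.
\end{equation}

\smallskip\noindent{\em Scaling:}
During $J=[t_J,t_J+1/R]$ the orbits of $\eta_{R,J}$ stay in $B_3(c)$, where $F$
coincides with $F^c:=\chi((\cdot-c)/3)F$. The image of $R^{-2}\eta_{R,J}$ under
\begin{equation}\label{rescale}
(X,V)\mapsto\bigl(X(t_J+\cdot/R),\,R^{-1}V(t_J+\cdot/R)\bigr)
\end{equation}
is a slow ensemble for the field $R^{-2}F^c(t_J+\cdot/R,\cdot)$. Its mass is
$R^{-2}m_{R,J}$, and its spatial density is
$R^{-2}\rho_{R,J}(t_J+\cdot/R,\cdot)$. In the original variables (\ref{quarter})
gives
\[
\|P_k\rho_{R,J}\|_J^2\leq C2^{-k/2}\bigl(Rm_{R,J}+\|1_JF\rho_R\|_1\bigr).
\]
Hence $\|P_k\tilde\rho_R\|_2^2\leq C2^{-k/2}(\mu_R+Ra_R)\leq C2^{-k/2}R^{-1/5}$. By
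(\ref{split}), $\Sigma_0<\infty$, and by (\ref{slowvar}) and (\ref{local}) all the
numbers $\Sigma_k$ and $\sigma_k(F^c)$ are finite. Therefore Lemma~\ref{half}
applies. In the original variables it reads
\[
2^k\|P_k\rho_{R,J}\|_J^2\leq C\Bigl(Rm_{R,J}\,\theta_{R,J,k}
+(Rm_{R,J})^{2/3}\,\theta_{R,J,k}^{1/3}\,\sigma_k(1_JF^c)^{2/3}\Bigr),
\]
where $\sum_k\theta_{R,J,k}\leq1$. The averages
$\Theta_{R,k}:=\mu_R^{-1}\sum_JRm_{R,J}\theta_{R,J,k}$ again satisfy
$\sum_k\Theta_{R,k}\leq1$. By Minkowski's inequality,
$\sum_J\sigma_k(1_JF^c)^2\leq\sigma_k(F^c)^2$. We sum over $J$, use H\"older's
inequality with three equal exponents, and then apply (\ref{local}) and
(\ref{mu}):
\begin{align*}
2^k\|P_k\tilde\rho_R\|_2^2
&\leq C\Bigl(\mu_R\Theta_{R,k}
+\mu_R^{2/3}\,\Theta_{R,k}^{1/3}\,\sigma_k(F^c)^{2/3}\Bigr)\\
&\leq CR^{-2/15}\,\Theta_{R,k}^{1/3}\,(1+\Sigma_k)^{2/3}.
\end{align*}

\smallskip\noindent{\em Conclusion:}
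Fix $N$ and let $w_k=\min(1,2^{N-k})$. By (\ref{slowvar}),
$1+\Sigma_k\leq w_k^{-1/2}(1+\Sigma_N)$. Another application of H\"older's
inequality yields
\begin{align*}
\sigma_N(\tilde\rho_R)=\sum_kw_k^{1/2}2^{k/2}\|P_k\tilde\rho_R\|_2
&\leq CR^{-1/15}(1+\Sigma_N)^{1/3}\sum_kw_k^{1/3}\Theta_{R,k}^{1/6}\\
&\leq CR^{-1/15}(1+\Sigma_N)^{1/3}(1+N)^{5/6}.
\end{align*}
We sum over $R$ and take the supremum over $c$ to obtain
\[
\Sigma_N\leq C(1+N)^{5/6}(1+\Sigma_N)^{1/3}.
\]
Since $\Sigma_N$ is finite, $\Sigma_N\leq C(1+N)^{5/4}$.
\prfe

\section{The flow; global solutions}

We can now prove the main result.

\begin{theorem}\label{main}
Let $f$ be any weak solution of (\ref{vlasov}), (\ref{field}) on an interval
$I\ni0$.
\begin{itemize}
\item[{\rm(a)}]
There is a measurable map $Z:I\times\R^4\to\R^4$ such that $Z(\cdot,z)$ is an orbit
with $Z(0,z)=z$ for almost every $z$, and $Z(t,\cdot)$ preserves Lebesgue measure
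for every $t$. This map is unique up to a null set of $z$. For every $t$ the map
$Z(t,\cdot)$ is invertible almost everywhere, and
\[
f(t,Z(t,z))=f(0,z)\quad\mbox{for almost every }z.
\]
\item[{\rm(b)}]
The energy is constant on $I$, and so is $\iint Q(f(t))\,dv\,dx$ for every Borel
function $Q\geq0$. Moreover, $f\in C(I;L^p(\R^4))$ for $1\leq p<\infty$.
\item[{\rm(c)}]
If $n\geq2$ and $\iint|v|^nf(t)\,dv\,dx$ is finite for $t=0$, then it is locally
bounded on $I$.
\item[{\rm(d)}]
$\rho,F\in L^2_{\rm loc}(I;H^s_{\rm loc}(\R^2))$ for every $s<1/2$.
\end{itemize}
\end{theorem}

\prf
First let $I=[0,1]$ and $f\leq1$.

\smallskip\noindent{\em Orbits do not branch:}
Let $\eta'$ be any ensemble for the field $F$ of $f$. Restrict it to the orbits
with $|X|,|V|\leq R$ on $[0,1]$. These are orbits of $\phi F$, if
$\phi\in C_c^\infty$ equals $1$ on $B_R(0)$. On each $J\in\J_{1/R}$ the scaling
(\ref{rescale}) produces a slow ensemble, to which Lemma~\ref{branch} applies by
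Lemma~\ref{self}. We discard the resulting countably many null sets. Any two of
the remaining orbits satisfy the restriction for a common $R$, so if they agree
at $t=0$, then they agree on $[0,1]$.

\smallskip\noindent{\em There are enough ensembles:}
Let $0\leq g_0\leq1$ with $(1+|v|)g_0\in L^1(\R^4)$. Let $g^\epsilon$ be obtained by
transporting $g_0$ with the flow of the mollified field $F^\epsilon$. By
(\ref{bath}) with $n=1$,
\[
\frac d{dt}\iint|v|g^\epsilon\,dv\,dx
\leq C\|F(t)\|_3\Bigl(\iint|v|g^\epsilon\,dv\,dx\Bigr)^{2/3}.
\]
Since $F\in L^3$ by Lemma~\ref{fast}, this moment is bounded uniformly in
$\epsilon$. By the Arzel\`a-Ascoli theorem a subsequence of $g^\epsilon(t)$
converges weak-$*$ for every $t$. The limit is a weak-$*$ continuous solution
$0\leq g\leq1$ of the linear equation, and $(1+|v|+|F|)g$ is integrable. By the
superposition principle there is an ensemble with initial density $g_0$.

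\smallskip\noindent{\em Construction of the flow:}
Let $\eta_0$ be an ensemble with initial density $e^{-|z|^2}$. By the first step
its conditional measures, given the initial point, are Dirac measures. So
$\eta_0$ is the image of $e^{-|z|^2}dz$ under a measurable map
$z\mapsto Z(\cdot,z)$. If $\eta'$ is any ensemble, then the first step, applied to
$(\eta_0+\eta')/2$, shows that $\eta'$ is the image of $f_{\eta'}(0)\,dz$ under the
same map. This includes the uniqueness statement in (a).

Write $\Phi=Z(1,\cdot)$, and let $\Leb$ denote Lebesgue measure on $\R^4$. Choosing
for $g_0$ the indicator functions of large balls we see that the image measure
satisfies $\Phi_\#\Leb\leq\Leb$. Reversing time we obtain a map $\Psi$ with
$\Psi_\#\Leb\leq\Leb$ which sends the end point of almost every orbit of every
ensemble to its initial point. There are ensembles with positive initial density
and ensembles with positive final density. Therefore $\Psi\circ\Phi$ and
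$\Phi\circ\Psi$ equal the identity almost everywhere, and
\[
\Leb=\Phi_\#\Psi_\#\Leb\leq\Phi_\#\Leb\leq\Leb.
\]
Thus $\Phi$ is measure preserving and invertible. Since $f$ itself is represented
by an ensemble, $f(1)\Leb=\Phi_\#(f(0)\Leb)$, which now means that
$f(1)\circ\Phi=f(0)$.

By scaling, the same holds on every compact interval in $I$ with one end point at
$0$. The flows on nested intervals are consistent, because an ensemble can be
restricted to a shorter interval. This proves (a), and the conservation of the
Casimir functionals follows. In particular, the $L^1$- and $L^2$-norms of $f(t)$
are constant. Together with weak continuity and boundedness this gives continuity
in $L^p$. The remaining assertions follow from Lemmata~\ref{energy},
\ref{fast}, and \ref{self}.
\prfe

Global weak solutions were first constructed in \cite{D}. We include the short
compactness argument in order to have existence in precisely our class, and
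because Theorem~\ref{main} upgrades the convergence of the approximations.

\begin{theorem}\label{exist}
Let $f^0\geq0$ be bounded with $\iint(1+|v|^2)f^0\,dv\,dx<\infty$.
\begin{itemize}
\item[{\rm(a)}]
There is a weak solution $f$ on $\R$ with $f(0)=f^0$, and it has all the
properties in Theorem~\ref{main}. Let $f^\epsilon$ be the solution with the same
initial value and with $1/|x|$ replaced by $(|x|^2+\epsilon^2)^{-1/2}$. Then every
sequence $\epsilon\to0$ has a subsequence along which $f^\epsilon(t)$ converges to
such a solution, strongly in $L^p$ for all $t$ and $1\leq p<\infty$. If $f^0$ is
axially symmetric, then so are these solutions.
\item[{\rm(b)}]
If there is a Lipschitz continuous, compactly supported solution $\bar f$ on
$[0,t_0]$ with $\bar f(0)=f^0$, then every weak solution on $[0,t_0]$ with this
initial value equals $\bar f$.
\end{itemize}
\end{theorem}

\prf
(a) The softened kernel has bounded derivatives. Hence $f^\epsilon$ exists globally,
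is unique, and is transported by a volume preserving flow \cite{Do}. It conserves
the softened energy and inherits the symmetry of $f^0$. By (\ref{bath}),
\[
|\epot|\leq C\|\rho(t)\|_{4/3}^2\leq C\|\rho(t)\|_1\|\rho(t)\|_2\leq C\ekin^{1/2},
\]
so the kinetic energy is bounded uniformly in $\epsilon$ and $t$. Softening
multiplies the symbol in (\ref{riesz}) by $e^{-\epsilon|\xi|}$. Thus the densities
$\rho^\epsilon$ and the fields $F^\epsilon$ are bounded in $L^\infty(\R;L^2)$. Along
a subsequence $f^\epsilon(t)\rightharpoonup f(t)$ weak-$*$ for every $t$, and
$\rho^\epsilon$ and $F^\epsilon$ converge weakly to the density and the field of $f$.

Since $f^\epsilon$ and $F^\epsilon f^\epsilon$ are bounded in $L^2_{\rm loc}$, the
averaging lemma of \cite{DL1} shows that $\int f^\epsilon\phi(v)\,dv$ is relatively
compact in $L^2_{\rm loc}(\R\times\R^2)$ for every $\phi\in C_c^\infty$. We can
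therefore pass to the limit in the nonlinear term, and $f$ is a weak solution. By
Theorem~\ref{main}, $\|f(t)\|_p=\|f^0\|_p=\|f^\epsilon(t)\|_p$ for $p=1,2$, so the
convergence is strong.

(b) We may assume that $t_0=1$ and $f,\bar f\leq1$. Let
$Y(t)=\|\rho-\bar\rho\|_{[0,t]}$. The $L^2$-norms of $f$ and $\bar f$ are constant,
and $\bar f$ may be used as a test function for $f$. Hence
\[
\|f(t)-\bar f(t)\|_2^2
=-2\int_0^t\!\!\iint(f-\bar f)\,(F-\bar F)\cdot\nabla_v\bar f\,dv\,dx\,ds,
\]
and so $\sup_{s\leq t}\|f(s)-\bar f(s)\|_2\leq CY(t)$. Choose $A$ such that
$|v|\leq A$ on $\supp\bar f$ and $|\bar F|\leq A$. An orbit of the ensemble of $f$
which reaches the speed $3A$ before time $t$ satisfies
\[
\int_0^t1_{\{|V(s)|\leq3A\}}|F-\bar F|(s,X(s))\,ds\geq A.
\]
By the inequalities of Cauchy-Schwarz and Chebyshev these orbits have mass
$\nu\leq CY(t)^2$. Let $\nu_R\leq\min(\nu,m_R)$ and $\rho_R'$ be the mass and the
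spatial density of those among them which belong to $\Gamma_R$.

All moments of $f^0$ are finite. By Lemma~\ref{fast} and (\ref{bath}), $m_R$
decays faster than any power of $R$, and $F\in L^6$. Thus
$\|F\rho_R'\|_1\leq C\|\rho_R'\|_{6/5}\leq CR^{1/3}\nu_R^{5/6}$, and
Lemma~\ref{serre} gives $\|\rho_R'\|_{5/2}^{5/2}\leq CR\nu_R^{5/4}$. By
interpolation with $L^1$,
\[
\sum_R\|\rho_R'\|_2\leq C\sum_RR^{1/3}\nu_R^{7/12}
\leq C\nu^{13/24}\sum_RR^{1/3}m_R^{1/24}\leq CY(t)^{13/12}.
\]
On $[0,t]$ we have
$|\rho-\bar\rho|\leq\int_{|v|\leq3A}|f-\bar f|\,dv+\sum_R\rho_R'$, and therefore
\[
Y(t)\leq Ct^{1/2}Y(t)+CY(t)^{13/12}.
\]
Since $Y(t)\to0$ as $t\to0$, it follows that $Y(t)=0$ and $f(t)=\bar f(t)$ for small
$t$. The set of times at which the two solutions agree is closed, and the argument
can be restarted at any such time.
\prfe

\section{Dynamical stability}

The hypothesis in \cite[Section 5]{R} is that axially symmetric data launch
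global, axially symmetric solutions which conserve the mass and $\D$. For the
refined estimate given there they must also conserve $\|f\|_\infty$.
Theorems~\ref{main} and \ref{exist} verify all of this for bounded data. Using the
variational results of \cite{FR} we state the consequence without any symmetry
assumption.

Let $Q\in C^1([0,\infty[)$ be strictly convex with $Q(0)=Q'(0)=0$. Assume that
$Q(f)\geq cf^{1+1/\mu_1}$ for large $f$ and $Q(f)\leq Cf^{1+1/\mu_2}$ for small $f$,
where $c>0$ and $0<\mu_1,\mu_2<1$. Let $\F_M$ be the set of nonnegative functions on
$\R^4$ of mass $M>0$ with $\ekin(f)+\C(f)<\infty$. The following facts are proved in
\cite[Sections 2--4]{FR}. The set $\mathcal M$ of minimizers of $\D$ on $\F_M$ is
not empty. For $f_0\in\mathcal M$ with potential $U_0$ and for $f\in\F_M$,
\begin{equation}\label{expand}
\D(f)-\D(f_0)=d(f,f_0)+\epot(f-f_0),
\end{equation}
where
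\[
d(f,f_0):=\iint\Bigl[Q(f)-Q(f_0)+\bigl(\tfrac12|v|^2+U_0\bigr)(f-f_0)\Bigr]dv\,dx\geq0.
\]
Finally, every minimizing sequence has a subsequence $(f_i)$ which, after suitable
translations in $x$, satisfies $\epot(f_i-f_0)\to0$ for some $f_0\in\mathcal M$. We
put
\[
\dist(f):=\inf_{f_0\in\mathcal M}\bigl(d(f,f_0)+|\epot(f-f_0)|\bigr).
\]

\begin{theorem}\label{stab}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Every
bounded $f^0\in\F_M$ with $\dist(f^0)<\delta$ launches a global weak solution, and
every weak solution with this initial value satisfies $\dist(f(t))<\epsilon$ for
all $t$.
\end{theorem}

\prf
Existence is contained in Theorem~\ref{exist}, and the rest is the argument of
\cite{R,FR}. Suppose there are weak solutions $f_i$ and times $t_i$ with
$\dist(f_i(0))\to0$ and $\dist(f_i(t_i))\geq\epsilon$. By (\ref{expand}) the
sequence $(f_i(0))$ is minimizing, and by Theorem~\ref{main} so is $(f_i(t_i))$.
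After passing to a subsequence and translating, $\epot(f_i(t_i)-f_0)\to0$ for some
$f_0\in\mathcal M$. By (\ref{expand}) also $d(f_i(t_i),f_0)\to0$. Since $\dist$ is
translation invariant, this is a contradiction.
\prfe

For solutions obtained from a particular approximation, the inequality
$\D(f(t))\leq\D(f(0))$ would suffice in this argument. Theorem~\ref{main} shows that
equality holds, and that it holds for all weak solutions. Thus the stability of
these steady states does not depend on how a solution is continued once it ceases
to be classical.

\end{document}
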